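\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BR}{\RR^d}
\newcommand{\fff}{\mathscr F}
\newcommand{\hhh}{\mathscr H}
\newcommand{\DD}{\mathscr D}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\pt}{P_{\rm tot}}
\newcommand{\vp}{\hat\varphi}
\newcommand{\add}{a^\dagger}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\tP}{\tilde\Psi}
\newcommand{\tF}{\tilde\Phi}
\newcommand{\eps}{\epsilon}
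\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\sc Essential spectrum and binding in the semi-relativistic Pauli-Fierz model with arbitrary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an HVZ theorem for the semi-relativistic Pauli-Fierz Hamiltonian
$$H=\sqrt{(p-A)^2+M^2}+V+\hf$$
with any particle mass $M\ge0$ and any photon mass $m\ge0$. The potential may be singular and need not confine. If $E$ is the ground state energy and $\Sigma$ the ionization threshold, then $\inf\ess(H)=\min\{E+m,\Sigma\}$, and $\ess(H)$ is the whole half-line starting there whenever $V$ has a limit at infinity. A ground state exists as soon as $E<\Sigma$, also for $M=m=0$. We further show that the field makes a massless particle bind like a massive one. In particular, in three dimensions $|p-A|-\gamma/|x|+\hf$ has a ground state for every $0<\gamma<2/\pi$ and every nonzero coupling to the field, although $|p|-\gamma/|x|$ has none. The main tool is a Hardy-type inequality $(p-A)^{-2}\le C(\hf+1)$, which comes from the fluctuations of the magnetic flux.
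\end{abstract}

\section{Introduction}
The semi-relativistic Pauli-Fierz model (SRPF model) couples a spinless particle with kinetic energy $\sqrt{p^2+M^2}$ to a quantized radiation field $A$ with an ultraviolet cutoff $\vp$. Its Hamiltonian acts in $\hhh=L^2(\BR)\otimes\fff$, where $\fff$ is a boson Fock space, and reads
\begin{equation}
H=\sqrt{(p-A)^2+M^2}+V+\hf .
\end{equation}
Here $\hf$ is the second quantization of a dispersion relation $\omega$. We call $m=\inf\omega$ the photon mass and put $E=\inf\sigma(H)$. Hidaka and Hiroshima \cite{HH} proved that
\begin{equation}\label{old}
\ess(H)=[E+m,\infty)
\end{equation}
for $M\ge0$ and $m>0$. They assume that $\omega^{3/2}\vp\in L^2$ and that $V\ge0$ is a twice differentiable potential, with bounded derivatives, which tends to infinity. Such a potential keeps the particle from escaping. This paper answers three questions which arise when it is replaced by a general one, for instance the Coulomb potential.
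\begin{description}
\item[1.] What is the essential spectrum when the particle can escape?
\item[2.] Does binding imply that there is a ground state when $M=m=0$?
\item[3.] Does a weak decaying potential bind a particle with $M=0$?
\end{description}
Let $\Sigma$ be the ionization threshold and let $E^0$ be the ground state energy for $V=0$. For all $M,m\ge0$ we show that $\inf\ess(H)=\min\{E+m,\Sigma\}$. If $V(x)\to V_\infty\in(-\infty,\infty]$ at infinity, then
\begin{equation}
\ess(H)=[\min\{E+m,\ E^0+V_\infty\},\infty),
\end{equation}
which contains \eqref{old} as the case $V_\infty=\infty$. The answer to the second question is yes. For the third we prove that
\begin{equation}\label{intro-bind}
E\le E^0+\inf\sigma\Big(\sqrt{p^2+M_*^2}-M_*+V\Big),\qquad M_*=\sqrt{M^2+\kappa^2},
\end{equation}
with a constant $\kappa>0$ that depends on neither $M$ nor $V$. Hence every attractive Coulomb tail binds, even when $M=0$. The coupling strength is unrestricted throughout.

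Let us compare this with earlier work. For linearly coupled models, HVZ theorems go back to Derezi\'nski and G\'erard \cite{DG}, and the bound $\inf\ess(H)\ge\min\{E+m,\Sigma\}$ is proved in \cite{FGS}. In non-relativistic QED, ground states were constructed in \cite{BFS} for weak coupling and in \cite{GLL} under a binding condition. For the SRPF model with spin, $M>0$ and $m=0$, ground states in Coulomb and other decaying potentials are due to K\"onenberg, Matte and Stockmeyer \cite{KMS,KM1,KM2}.

The closest result for $M=m=0$ is that of Hidaka, Hiroshima and Sasaki \cite{HHS}. They obtain a ground state under two hypotheses: the Hamiltonians with photon mass $m>0$ have ground states $\Phi_m$, and $\|(1+|x|^2)\Phi_m\|$ stays bounded as $m\downarrow0$. These hypotheses are verified there for the confining potentials of \cite{HH}. We need neither of them as an assumption, and we also drop the condition $\omega^{3/2}\vp\in L^2$.

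Inequality \eqref{intro-bind} with $\kappa=0$ is due to Hiroshima and Sasaki \cite{HS}; see also \cite{GS}. It gives no binding for the Coulomb potential at $M=0$, since $|p|-\gamma/|x|\ge0$ for $\gamma\le2/\pi$. A strict increase of the binding energy was shown for $M>0$ in \cite{KM2}. To our knowledge, binding by the Coulomb potential at $M=0$ has not been proved before. We do not treat spin or the critical value $\gamma=2/\pi$. For uniqueness and pointwise decay of ground states, under stronger assumptions, we refer to \cite{Hir}.

The difficulty at $M=0$ is that the square root is singular at the bottom of the spectrum of $(p-A)^2$. We show that states of finite field energy carry little weight there:
\begin{equation}\label{intro-hardy}
(p-A)^{-2}\le C(\hf+1).
\end{equation}
Indeed, $(p-A)^2$ can be small only if the fluxes through three fixed loops are all close to multiples of $2\pi$, and Hardy's inequality in the flux variables shows that this costs field energy. The argument is inspired by the Hardy inequalities for classical magnetic fields \cite{LW} and by the use of the uncertainty principle for the field in \cite{LL}. We combine \eqref{intro-hardy} with the harmonic extension of the square root (see \cite{CS}), which makes all commutators local. The remaining strategy adapts known ideas: Agmon estimates below the ionization threshold \cite{Gr}, a gauge transformation in the infrared region \cite{BFS,GLL}, and compactness from the pull-through formula \cite{Ge,GLL,HHS,HaHiSi}.

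Section 2 defines $H$ and states the results. Section 3 proves \eqref{intro-hardy} and localizes first the particle and then the photons. The HVZ theorem is proved in Section 4, and ground states and binding are treated in Section 5. Elementary properties of $p-A$ are collected in the Appendix.

\section{Definitions and the main theorems}
Let $d\ge2$, let $W=L^2(\BR\times\{1,\dots,d-1\})$, and let $\fff$ be the boson Fock space over $W$. We suppress the polarization index $r$, so that $\int dk$ includes a sum over $r$. Scalar products are linear in the second argument, and $q[\Psi]=q(\Psi,\Psi)$ for a form $q$. We write $\add(f)$ for the creation operator and $a(f)=\add(f)^*$, which is antilinear in $f$. The field operator $\phi(f)$ is the closure of $(\add(f)+a(f))/\sqrt2$. We put $N=d\Gamma(1)$, $\hf=d\Gamma(\omega)$ and $\pf=d\Gamma(k)$.

\begin{assumption}\label{A1}
$\omega:\BR\to[0,\infty)$ is continuous, $\omega>0$ almost everywhere, and $\omega(k)\to\infty$ as $|k|\to\infty$. We set $m=\min\omega\ge0$.
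\end{assumption}

\begin{assumption}\label{A2}
$\vp/\sqrt\omega$ and $\vp/\omega$ are nonzero elements of $L^2(\BR)$.
\end{assumption}

\begin{assumption}\label{A3}
The positive and negative parts of $V$ satisfy $V_+\in L^1_{\rm loc}(\BR)$ and
$\|V_-^{1/2}f\|^2\le\alpha\||p|^{1/2}f\|^2+\beta\|f\|^2$ for all $f\in D(|p|^{1/2})$, with constants $0\le\alpha<1$ and $\beta\ge0$.
\end{assumption}

These three assumptions are in force in the whole paper, and $M\ge0$ is arbitrary. We use the standard relations
\begin{gather}
e^{i\phi(f)}e^{i\phi(g)}=e^{-\frac i2\Im(f,g)}e^{i\phi(f+g)},\qquad
e^{-i\phi(f)}\phi(g)e^{i\phi(f)}=\phi(g)+\Im(f,g),\label{weyl}\\
\|a(f)\Psi\|,\ \|\add(f)\Psi\|\le(\|f\|+\|f/\sqrt\omega\|)\|(\hf+1)^{1/2}\Psi\|.\label{stand}
\end{gather}
The pointwise annihilation operator, $(a(k)\Psi)^{(n)}=\sqrt{n+1}\,\Psi^{(n+1)}(k,\cdot)$, satisfies $\int\|a(k)\Psi\|^2dk=\|N^{1/2}\Psi\|^2$ and $\int\omega(k)\|a(k)\Psi\|^2dk=\|\hf^{1/2}\Psi\|^2$.

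Choose measurable orthonormal polarization vectors $e^r(k)\perp k$ in $\BR$, and set
$$G(k,r)=e^r(k)\frac{\vp(k)}{\sqrt{\omega(k)}}\in\CC^d,\qquad G_x=e^{-ik\cdot x}G,\qquad A_\mu(x)=\phi(G_{x,\mu}).$$
We identify $\hhh$ with $L^2(\BR;\fff)$. Let $\Pi_\mu$ be the closure of $p_\mu-A_\mu$, defined on those vectors of $D(p_\mu)$ which have finitely many photons. It is self-adjoint by Lemma \ref{app}. Let $T$ be the operator of the closed form $\|\Pi\Psi\|^2=\sum_\mu\|\Pi_\mu\Psi\|^2$ on $D(\Pi)=\bigcap_\mu D(\Pi_\mu)$. We put
$$K=\sqrt{T+M^2},\qquad q_K(\Phi,\Psi)=(K^{1/2}\Phi,K^{1/2}\Psi).$$
On $\DD_0=D(K^{1/2})\cap D(\hf^{1/2})$ we define
$$q^0[\Psi]=q_K[\Psi]+\|\hf^{1/2}\Psi\|^2,\qquad \|\Psi\|_+^2=q^0[\Psi]+\|\Psi\|^2 .$$

\begin{df}
The SRPF Hamiltonian $H$ is the self-adjoint operator of the form
$$q[\Psi]=q^0[\Psi]+\|V_+^{1/2}\Psi\|^2-\|V_-^{1/2}\Psi\|^2,\qquad\Psi\in\DD=\DD_0\cap D(V_+^{1/2}).$$
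The operator of $q^0$ is denoted by $H^0$. We set $E=\inf\sigma(H)$, $E^0=\inf\sigma(H^0)$ and
$$\Sigma=\lim_{R\to\infty}\inf\{q[\Psi]:\Psi\in\DD,\ \|\Psi\|=1,\ \Psi(x)=0\text{ for }|x|<R\}\in[E,\infty].$$
\end{df}
The form $q$ is densely defined, and Lemma \ref{dia} shows that it is closed and bounded below. Under the assumptions of \cite{HH} the operator defined there is a self-adjoint restriction of $H$, so the two coincide. Our main result is the following.

\begin{thm}[HVZ theorem]\label{main}
For all $M\ge0$ and $m\ge0$ the following hold.
\begin{enumerate}
\item[\rm(1)] $\inf\ess(H)=\min\{E+m,\Sigma\}$ and $[E+m,\infty)\subset\ess(H)$.
\item[\rm(2)] If $V(x)\to V_\infty\in(-\infty,\infty]$ as $|x|\to\infty$, then $\Sigma=E^0+V_\infty$ and
$$\ess(H)=[\min\{E+m,\Sigma\},\infty).$$
\end{enumerate}
\end{thm}
The assumptions of \cite{HH} imply ours, except in the case $\vp=0$, where $H$ is a tensor sum and \eqref{old} is immediate. For $m>0$, Theorem \ref{main} says that $E$ is a discrete eigenvalue if and only if $E<\Sigma$. To cover $m=0$ we use the condition
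\begin{equation}\label{IR}
\min\{1,|k|\}\,\vp/\omega^{3/2}\in L^2(\BR).
\end{equation}
It follows from Assumption \ref{A2} if $\omega(k)=|k|$ or if $m>0$. In particular no infrared regularization is needed in the physical case.

\begin{thm}[Existence of ground states]\label{gs}
Suppose \eqref{IR} and $E<\Sigma$. Then $\ker(H-E)$ is nonzero, finite dimensional and contained in $D(|x|)\cap D(N^{1/2})$.
\end{thm}

\begin{thm}[Binding]\label{bind}
There is $\kappa>0$, independent of $M$ and $V$, such that with $M_*=\sqrt{M^2+\kappa^2}$,
$$E\le E^0+\big(f,(\sqrt{p^2+M_*^2}-M_*)f\big)+\int V|f|^2dx$$
for every real normalized $f\in C_{\rm c}^\infty(\BR)$.
\end{thm}

\begin{cor}\label{coul}
Suppose \eqref{IR}. Then $H$ has a ground state for every $M\ge0$ in each of the following cases.
\begin{enumerate}
\item[\rm(1)] $V(x)\to\infty$ as $|x|\to\infty$.
\item[\rm(2)] $V(x)\to0$ as $|x|\to\infty$, and $V(x)\le-c|x|^{-s}$ for large $|x|$, where $c>0$ and $0<s<2$.
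\item[\rm(3)] $d=3$ and $V(x)=-\gamma/|x|$ with $0<\gamma<2/\pi$. In this case $\Sigma-E\ge M_*\gamma^2/2$.
\end{enumerate}
\end{cor}
For $M=0$ the ground state in (3) is created by the field. Indeed, Kato's inequality $|x|^{-1}\le\frac\pi2|p|$ gives $|p|-\gamma/|x|\ge(1-\pi\gamma/2)|p|$. By scaling, the spectrum of this operator starts at $0$, and $0$ is not an eigenvalue.

\section{Localization}
The goal of this section is the compactness statement in Proposition \ref{compact}. The standard basis of $\BR$ is denoted by $\nn_1,\dots,\nn_d$. Constants $C$ may change from line to line.

\subsection{A Hardy inequality induced by the field}
\begin{lem}\label{hardy}
$T$ is injective, $D(\hf^{1/2})\subset D(T^{-1/2})$, and
$$\|T^{-1/2}\Psi\|\le C\|(\hf+1)^{1/2}\Psi\|,$$
where $C$ depends only on $\omega$ and $G$.
\end{lem}
\begin{proof}
Since $k\cdot G=0$, we have $\sum_{\mu<\nu}|k_\mu G_\nu-k_\nu G_\mu|^2=|k|^2|G|^2$. After relabelling the coordinates we may thus assume that $k_2G_1-k_1G_2\neq0$ on a set of positive measure. Fix $\eps>0$ with $8\eps\|G\|\le1$, and consider the transports around three rectangles,
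$$L_j=e^{ij\eps\Pi_1}e^{i\eps\Pi_2}e^{-ij\eps\Pi_1}e^{-i\eps\Pi_2},\qquad j=1,2,3 .$$
For unitary operators, $\|(U_1U_2-1)\Psi\|\le\|(U_1-1)\Psi\|+\|(U_2-1)\Psi\|$. Hence
\begin{equation}\label{loop}
\|(L_j-1)\Psi\|\le8\eps\|\Pi\Psi\|,\qquad\Psi\in D(\Pi).
\end{equation}
By \eqref{transl} and \eqref{weyl}, $L_j$ acts in the fiber over $x$ as $e^{i\theta_j}e^{-i\phi(e^{-ik\cdot x}g_j)}$. Here $\theta_j$ is a real constant, and $g_j$ is the line integral of $y\mapsto G_y$ around the rectangle:
$$g_j=i(k_2G_1-k_1G_2)\,\frac{1-e^{-ij\eps k_1}}{ik_1}\,\frac{1-e^{-i\eps k_2}}{ik_2}.$$
As a line integral it obeys $|g_j|\le8\eps|G|$, so $\|g_j\|\le1$ and $g_j/\sqrt\omega\in W$. The $g_j$ are linearly independent, because a nonzero trigonometric polynomial vanishes only on a null set.

Suppose first that $\sigma=\Im(g_j,g_l)\ne0$ for some $j,l$. (This cannot happen if $|G|$ is even.) Then $0<|\sigma|\le1$ and $L_jL_lL_j^*L_l^*=e^{-i\sigma}$. By \eqref{loop}, $|e^{i\sigma}-1|\|\Psi\|\le32\eps\|\Pi\Psi\|$. Thus $T$ has a bounded inverse and we are done.

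Otherwise the Gram matrix $(g_j,g_l)$ is real and invertible. Choose real linear combinations $h_l$ of the $g_j$ with $(g_j,h_l)=\delta_{jl}$. The operators $\phi(g_j)$ and $\phi(ih_l)$ then generate a Weyl system with three degrees of freedom. By the Stone-von Neumann theorem, $\fff\cong L^2(\RR^3_y;\fff')$ with $\phi(g_j)=y_j$ and $\phi(ih_j)=-i\partial_{y_j}$. Put
$$Y=\sum_{j=1}^3(L_j-1)^*(L_j-1).$$
After conjugation by $e^{ix\cdot\pf}$, which commutes with $\hf$, the fiber of $Y$ over $x$ is multiplication by
$$Y(y)=4\sum_{j=1}^3\sin^2\frac{y_j-\theta_j}2\ \ge\ \frac4{\pi^2}\operatorname{dist}(y,\theta+2\pi\mathbb Z^3)^2 .$$
Apply Hardy's inequality in $\RR^3$ around each lattice point, with cutoff functions of disjoint supports. This gives $Y(y)^{-1}\le C(1-\Delta_y)$. By \eqref{stand}, $-\Delta_y=\sum_j\phi(ih_j)^2\le C(\hf+1)$. Integrating over $x$ we obtain
$$\|Y^{-1/2}\Psi\|^2\le C\|(\hf+1)^{1/2}\Psi\|^2.$$
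Finally $T\ge cY$ with $c>0$ by \eqref{loop}. Therefore $(T+\delta)^{-1}\le(cY+\delta)^{-1}$ for $\delta>0$, and the lemma follows as $\delta\downarrow0$.
\end{proof}

\subsection{Harmonic extension and commutator estimates}
Let $X=H^1((0,\infty);\hhh)\cap L^2((0,\infty);D(\Pi))$. For $u,v\in X$ and $\Psi\in\DD_0$ we define
$$\EE(u,v)=\int_0^\infty\big\{(u',v')+(\Pi u,\Pi v)+M^2(u,v)\big\}dt,\qquad\tP(t)=e^{-tK}\Psi .$$

\begin{lem}\label{ext}
{\rm(1)} If $u\in X$, then $u(0)\in D(K^{1/2})$ and $q_K[u(0)]\le\EE[u]$.

{\rm(2)} If $\Psi\in\DD_0$, then $\tP\in X$, $\EE(u,\tP)=q_K(u(0),\Psi)$ for all $u\in X$, and
\begin{equation}\label{decay}
\int_0^\infty\big\{\|\tP\|^2+(1+t)^2\|\Pi\tP\|^2\big\}dt\le C\|\Psi\|_+^2 .
\end{equation}
\end{lem}
\begin{proof}
We have $\EE(u,v)=\int\{(u',v')+(Ku,Kv)\}dt$. If $u$ and $v$ take values in the range of $\one_{K\le n}$, integration of $\frac d{dt}(u,Kv)$ gives
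\begin{equation}\label{square}
\EE(u,v)=q_K(u(0),v(0))+\int_0^\infty(u'+Ku,v'+Kv)\,dt .
\end{equation}
Apply this to $\one_{K\le n}u$ and let $n\to\infty$. We get (1), and then \eqref{square} for all $u,v\in X$. By the spectral theorem,
$$\int\|K\tP\|^2dt=\tfrac12\|K^{1/2}\Psi\|^2,\qquad
\int\|\tP\|^2dt=2\int t^2\|K\tP\|^2dt=\tfrac12\|K^{-1/2}\Psi\|^2 .$$
Lemma \ref{hardy} gives $\|K^{-1/2}\Psi\|^2\le\|\Psi\|\|T^{-1/2}\Psi\|\le C\|\Psi\|_+^2$. Since $\tP'=-K\tP$, (2) follows.
\end{proof}

\begin{lem}\label{dia}
For $\Psi\in\DD_0$ and $n\geq0$,
\begin{align}
\|V_-^{1/2}\Psi\|^2&\le\alpha q_K[\Psi]+\beta\|\Psi\|^2,\label{Vbound}\\
\||p|^{1/2}\one_{N\le n}\Psi\|&\le C_n\|\Psi\|_+ .\label{pbound}
\end{align}
In particular $q$ is closed and bounded below, and
\begin{equation}\label{coercive}
(1-\alpha)\|\Psi\|_+^2\le q[\Psi]+(\beta+1)\|\Psi\|^2,\qquad\Psi\in\DD .
\end{equation}
\end{lem}
\begin{proof}
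Let $\varrho(t,x)=\|\tP(t)(x)\|_\fff$. By \eqref{transl},
$$|\varrho(t,x+s\nn_\mu)-\varrho(t,x)|\le\|((e^{is\Pi_\mu}-1)\tP(t))(x)\|_\fff .$$
Taking difference quotients in $x$, and likewise in $t$, we find that $\varrho\in H^1((0,\infty)\times\BR)$ and $\iint|\nabla_{t,x}\varrho|^2\le\EE[\tP]=q_K[\Psi]$. The proof of Lemma \ref{ext}(1), with $|p|$ in place of $K$, gives $\||p|^{1/2}\varrho(0)\|^2\le q_K[\Psi]$. Now \eqref{Vbound} follows from Assumption \ref{A3}. It implies the last assertions, by the KLMN theorem.

By \eqref{pN}, $\||p|\one_{N\le n}\Psi\|\le C_n\|(K+1)\Psi\|$ on $D(K)$. Operator monotonicity of the square root yields \eqref{pbound}.
\end{proof}

All commutators with $K$ will be expressed through one form. For a bounded measurable $b:\BR\to\CC^d$ and $\Phi,\Psi\in\DD_0$, set
$$J_b(\Phi,\Psi)=\int_0^\infty\big\{(\Pi\tF,b\tP)+(\tF,b\cdot\Pi\tP)\big\}dt .$$
It is linear in $b$, and $\overline{J_b(\Psi,\Phi)}=J_{\bar b}(\Phi,\Psi)$. By the Schwarz inequality and \eqref{decay},
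\begin{equation}\label{Jbound}
|J_b(\Phi,\Psi)|\le C\|\Phi\|_+\Big(\int_0^\infty\Big\{\|b\cdot\Pi\tP\|^2+\frac{\|b\tP\|^2}{(1+t)^2}\Big\}dt\Big)^{1/2}\le C\|b\|_\infty\|\Phi\|_+\|\Psi\|_+ .
\end{equation}

\begin{lem}\label{comm}
Let $w$ be a bounded real Lipschitz function on $\BR$. Multiplication by $w$ preserves $\DD_0$ and $\DD$, and for $\Phi,\Psi\in\DD_0$,
\begin{gather}
q_K(\Phi,w\Psi)-q_K(w\Phi,\Psi)=-iJ_{\nabla w}(\Phi,\Psi),\label{gauge}\\
q_K[w\Psi]\le\EE[w\tP]=\Re q_K(w^2\Psi,\Psi)+\int_0^\infty\||\nabla w|\tP\|^2dt.\label{IMS}
\end{gather}
\end{lem}
\begin{proof}
By Lemma \ref{app}(2), $w$ preserves $X$. Since $w\tP$ has boundary value $w\Psi$, Lemma \ref{ext}(1) gives the invariance of the domains and the inequality in \eqref{IMS}. By Lemma \ref{ext}(2), the left side of \eqref{gauge} equals $\EE(\tF,w\tP)-\EE(w\tF,\tP)$, and $q_K(w^2\Psi,\Psi)=\EE(w^2\tP,\tP)$. Both identities now follow by inserting $\Pi w=w\Pi-i\nabla w$.
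\end{proof}

\subsection{Localization of the particle}
For $0<\tau\le1$ let $H_\tau$ be the operator of the form $q_\tau[\Psi]=q[\Psi]+\tau\|N^{1/2}\Psi\|^2$ on $\DD\cap D(N^{1/2})$. We also write $H_0=H$, $q_0=q$ and $E_\tau=\inf\sigma(H_\tau)$. Then $H_\tau$ is the SRPF Hamiltonian with dispersion relation $\omega+\tau$ and the same $G$, and it satisfies Assumptions \ref{A1}--\ref{A3}. The objects $K$ and $J_b$ do not depend on $\tau$, and $\|\cdot\|_+$ always refers to $\tau=0$. Let
$$\rho_R(x)=\min\{|x|,R\}.$$

\begin{lem}\label{agmon}
Let $E\le\lambda_0<\Sigma$. There is a constant $C$ with the following property. Let $\tau\in[0,1]$, $\lambda\in[E,\lambda_0]$ and $R>0$. Let $\Psi\in D(H_\tau)$ be normalized, and suppose that $\eta=(H_\tau-\lambda)\Psi$ satisfies $\|\eta\|\le1$. Then $\|\Psi\|_+\le C$ and
\begin{align}
\|\rho_R\Psi\|&\le C(1+R\|\eta\|^{1/2}),\label{loc1}\\
|J_b(\Phi,\Psi)|&\le C(1+R\|\eta\|^{1/2})\|\Phi\|_+\qquad\text{if }|b|\le\rho_R,\ \Phi\in\DD_0.\label{loc2}
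\end{align}
\end{lem}
\begin{proof}
The first bound follows from $q[\Psi]\le q_\tau[\Psi]\le\lambda_0+1$ and \eqref{coercive}. Choose $r,\delta>0$ such that $q[\Xi]\ge(\lambda_0+\delta)\|\Xi\|^2$ for all $\Xi\in\DD$ vanishing on $\{|x|<r\}$. Put $w=\min\{(|x|-r)_+,R\}$ and $\Theta=1+R^2\|\eta\|$. The form $q_\tau-q_K$ acts fiberwise in $x$, so \eqref{IMS} and \eqref{decay} give
$$\EE[w\tP]+(q_\tau-q_K)[w\Psi]-\lambda\|w\Psi\|^2=\Re(w^2\Psi,\eta)+\int_0^\infty\||\nabla w|\tP\|^2dt\le C\Theta .$$
Since $q_K[w\Psi]\le\EE[w\tP]$, the left side is at least $q[w\Psi]-\lambda\|w\Psi\|^2\ge\delta\|w\Psi\|^2$. By \eqref{Vbound} it is also at least $(1-\alpha)\EE[w\tP]-(\beta+\lambda)\|w\Psi\|^2$. Hence
$$\|w\Psi\|^2+\EE[w\tP]\le C\Theta .$$
From $w\Pi\tP=\Pi w\tP+i(\nabla w)\tP$ and \eqref{decay} we get $\int\|w\Pi\tP\|^2dt\le C\Theta$. Hardy's inequality on the half-line, applied to $w\tP-w\Psi$, gives
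$$\int_0^\infty\frac{\|w\tP\|^2}{(1+t)^2}dt\le2\|w\Psi\|^2+8\int_0^\infty\|w\tP'\|^2dt\le C\Theta .$$
Because $\rho_R\le w+r$, the same bounds hold with $\rho_R$ in place of $w$. This proves \eqref{loc1}, and \eqref{loc2} follows from the first inequality in \eqref{Jbound}.
\end{proof}

\subsection{Localization of the photons}
The open set $O=\{\omega>0\}$ has full measure. Let $W_{\rm c}$ consist of the elements of $W$ supported in a compact subset of $O$. For $f\in W$ we regard $(f,G_x)$ as a bounded $\CC^d$-valued function of $x$.

\begin{lem}[Pull-through formula]\label{pull}
For $\Phi,\Psi\in D(H)$ and $f\in W_{\rm c}$,
\begin{equation}\label{pt1}
(H\Phi,a(f)\Psi)-(\add(f)\Phi,H\Psi)+(\Phi,a(\omega f)\Psi)=\tfrac1{\sqrt2}J_{(f,G_x)}(\Phi,\Psi).
\end{equation}
If moreover $\lambda\in\RR$ and $\eta=(H-\lambda)\Psi\in D(\hf^{1/2})$, then for almost every $k$ and all $\Phi\in D(H)$,
\begin{equation}\label{pt2}
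((H-\lambda+\omega(k))\Phi,a(k)\Psi)=(\Phi,a(k)\eta)+\tfrac1{\sqrt2}\sum_{\mu=1}^dG_\mu(k)J_{e^{-ik\cdot x}\nn_\mu}(\Phi,\Psi).
\end{equation}
\end{lem}
\begin{proof}
Let $U_s=e^{is\phi(f)}$ and $b(x)=\Im(f,G_x)$. The operator $U_s$ commutes with $V$ and preserves $D(\hf^{1/2})$, and as forms
$$U_s^*\hf U_s=\hf+s\phi(i\omega f)+\tfrac12s^2(f,\omega f).$$
By Lemma \ref{app}(2) it preserves $X$, and $\Pi U_s=U_s(\Pi-sb)$. So $U_s$ preserves $\DD$, and Lemma \ref{ext} gives
\begin{align*}
q_K(\Phi,U_s\Psi)-q_K(U_s^*\Phi,\Psi)&=\EE(\tF,U_s\tP)-\EE(U_s^*\tF,\tP)\\
&=-s\int_0^\infty\big\{(\Pi\tF,U_sb\tP)+(b\tF,U_s\Pi\tP)\big\}dt .
\end{align*}
The last integral tends to $J_b(\Phi,\Psi)$ as $s\to0$, by dominated convergence. Differentiate the identity
$$(H\Phi,U_s\Psi)-(U_s^*\Phi,H\Psi)=q(\Phi,U_s\Psi)-q(U_s^*\Phi,\Psi)$$
at $s=0$. Since $\Phi,\Psi\in D(\phi(f))$ by \eqref{stand}, the result is
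$$i(H\Phi,\phi(f)\Psi)-i(\phi(f)\Phi,H\Psi)=(\Phi,\phi(i\omega f)\Psi)-J_b(\Phi,\Psi).$$
Both sides are real-linear in $f$. Their antilinear parts give \eqref{pt1}.

Next, $a(f)\Xi=\int\overline{f(k)}a(k)\Xi\,dk$ for $\Xi\in D(\hf^{1/2})$. By Fubini's theorem, \eqref{pt1} is therefore \eqref{pt2} integrated against $\bar f$. So \eqref{pt2} holds almost everywhere for each fixed $\Phi$. Both of its sides are continuous in $\Phi$ for the graph norm of $H$, and $D(H)$ is separable in that norm. Hence the null set can be chosen independent of $\Phi$.
\end{proof}

\begin{prop}\label{compact}
Let $E\le\lambda_0<\Sigma$, $\tau_n\in[0,1]$ and $\lambda_n\in[E,\lambda_0]$. Let $\Psi_n\in D(H_{\tau_n})$ be normalized, and put $\eta_n=(H_{\tau_n}-\lambda_n)\Psi_n$. Assume one of the following.
\begin{enumerate}
\item[\rm(a)] $m>0$, $\tau_n=0$, $\lambda_n=\lambda<E+m$, $\eta_n\in\DD_0$ and $\|\eta_n\|_+\to0$.
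\item[\rm(b)] Condition \eqref{IR} holds, $\lambda_n=E_{\tau_n}$ and $\eta_n=0$.
\end{enumerate}
Then $\sup_n\|N^{1/2}\Psi_n\|<\infty$, and $\{\Psi_n\}$ has a norm convergent subsequence.
\end{prop}
\begin{proof}
We may assume $\|\eta_n\|\le1$, so that Lemma \ref{agmon} applies. All constants below are independent of $n$.

{\it Step 1: a formula for $a(k)\Psi_n$.} For $k\in O$ let
$$S_n(k)=(H_{\tau_n}-\lambda_n+\tau_n+\omega(k))^{-1}.$$
Then $\|S_n(k)\|\le1/\nu(k)$, where $\nu(k)=E+m-\lambda$ in case (a) and $\nu(k)=\omega(k)$ in case (b). For $\Xi\in\hhh$ and $\Phi=S_n(k)\Xi$ we have $q[\Phi]\le q_{\tau_n}[\Phi]\le(\Phi,\Xi)+\lambda_0\|\Phi\|^2$. So \eqref{coercive} gives
\begin{equation}\label{res}
\|S_n(k)\Xi\|_+\le C(1+1/\nu(k))\|\Xi\| .
\end{equation}
By \eqref{Jbound} and \eqref{res} there are vectors $Z_{n,\mu}(k)\in\hhh$ such that
\begin{equation}\label{Z}
(\Xi,Z_{n,\mu}(k))=\tfrac1{\sqrt2}J_{e^{-ik\cdot x}\nn_\mu}(S_n(k)\Xi,\Psi_n),\qquad\|Z_{n,\mu}(k)\|\le C(1+1/\nu(k)).
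\end{equation}
Formula \eqref{pt2} for $H_{\tau_n}$, with $\Phi=S_n(k)\Xi$, becomes
\begin{equation}\label{ak}
a(k)\Psi_n=\sum_\mu G_\mu(k)Z_{n,\mu}(k)+S_n(k)a(k)\eta_n\qquad\text{for a.e. }k.
\end{equation}
The last term vanishes in case (b). In case (a) its norm in $L^2(dk;\hhh)$ is at most $C\|N^{1/2}\eta_n\|\le Cm^{-1/2}\|\eta_n\|_+$, which tends to $0$.

{\it Step 2: equicontinuity.} For $k\ne k'$ we have
\begin{equation}\label{dipole}
|e^{-ik\cdot x}-e^{-ik'\cdot x}|\le|k-k'|\,\rho_R(x),\qquad R=2/|k-k'| .
\end{equation}
Also $S_n(k)-S_n(k')=(\omega(k')-\omega(k))S_n(k)S_n(k')$. Let $B\subset O$ be compact. Then \eqref{Jbound}, \eqref{loc2} and \eqref{res} give, for $k,k'\in B$,
\begin{equation}\label{equi}
\|Z_{n,\mu}(k)-Z_{n,\mu}(k')\|\le C_B\big(|\omega(k)-\omega(k')|+|k-k'|+\|\eta_n\|^{1/2}\big).
\end{equation}

{\it Step 3: a square integrable majorant.} We claim that there is $F\in L^2(dk)$ with
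\begin{equation}\label{major}
\Big\|\sum_\mu G_\mu(k)Z_{n,\mu}(k)\Big\|\le F(k)\qquad\text{for all }n.
\end{equation}
In case (a) we can take $F=C|G|$, by \eqref{Z}. In case (b), \eqref{loc1} with $R\to\infty$ gives $\||x|\Psi_n\|\le C$. Let $\Phi\in D(H_{\tau_n})$ and apply \eqref{gauge} with $w=\max\{-R,\min\{x_\mu,R\}\}$. Since $\Psi_n$ is an eigenvector,
$$J_{\nabla w}(\Phi,\Psi_n)=i((H_{\tau_n}-\lambda_n)\Phi,w\Psi_n).$$
Letting $R\to\infty$ we get $J_{\nn_\mu}(\Phi,\Psi_n)=i((H_{\tau_n}-\lambda_n)\Phi,x_\mu\Psi_n)$. As $\|(H_{\tau_n}-\lambda_n)S_n(k)\|\le1$, it follows that $|J_{\nn_\mu}(S_n(k)\Xi,\Psi_n)|\le C\|\Xi\|$. Write $e^{-ik\cdot x}=1+(e^{-ik\cdot x}-1)$ in \eqref{Z}, and estimate the second part by \eqref{dipole} with $k'=0$, \eqref{loc2} and \eqref{res}. This gives
$$\|Z_{n,\mu}(k)\|\le C+C|k|(1+1/\omega(k)).$$
Use this bound for $|k|\le1$ and \eqref{Z} for $|k|>1$. Then \eqref{major} holds with
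$$F=C|G|\big(1+\min\{1,|k|\}/\omega\big),$$
which is square integrable by \eqref{IR}. By \eqref{ak} and \eqref{major}, $\sup_n\|N^{1/2}\Psi_n\|<\infty$ in both cases.

{\it Step 4: compactness.} Let $\eps>0$, and choose a compact $B\subset O$ with $\|\one_{B^c}F\|\le\eps$. Split $B$ into finitely many Borel sets $B_j$ and pick $k_j\in B_j$. If the $B_j$ have small enough diameters, then \eqref{ak}, \eqref{equi} and \eqref{major} show that
$$\limsup_{n\to\infty}\Big\|a(\cdot)\Psi_n-\sum_{j,\mu}\one_{B_j}G_\mu\otimes Z_{n,\mu}(k_j)\Big\|_{W\otimes\hhh}\le2\eps .$$
Let $Q$ be the projection in $W$ onto the span of the finitely many functions $\one_{B_j}G_\mu$. Since $1-\Gamma(Q)\le d\Gamma(1-Q)$,
$$\|(1-\Gamma(Q))\Psi_n\|\le\|d\Gamma(1-Q)^{1/2}\Psi_n\|=\|((1-Q)\otimes1)a(\cdot)\Psi_n\|,$$
and the upper limit of the right side is at most $2\eps$. By Step 3 and \eqref{loc1} we also have
$$\|\one_{N>L}\Psi_n\|\le CL^{-1/2},\qquad\|\one_{|x|>R}\Psi_n\|\le C(R^{-1}+\|\eta_n\|^{1/2}).$$
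So, for large $L$ and $R$, the vectors $\Psi_n'=\one_{|x|\le R}\Gamma(Q)\one_{N\le L}\Psi_n$ satisfy $\limsup_n\|\Psi_n-\Psi_n'\|\le3\eps$. The projection $\Gamma(Q)\one_{N\le L}$ has finite rank in $\fff$. By \eqref{pbound} and Rellich's theorem, $\{\Psi_n'\}$ is therefore relatively compact. As $\eps$ was arbitrary, $\{\Psi_n\}$ is totally bounded.
\end{proof}

\section{HVZ-type theorem}
\begin{lem}\label{lower}
$\inf\ess(H)\ge\min\{E+m,\Sigma\}$.
\end{lem}
\begin{proof}
For $m=0$ there is nothing to prove. Let $m>0$, and suppose that $\lambda\in\ess(H)$ and $\lambda<\min\{E+m,\Sigma\}$. Choose an orthonormal sequence with $\Psi_n$ in the range of $\one_{|H-\lambda|\le1/n}$. By \eqref{coercive}, $\|(H-\lambda)\Psi_n\|_+\le C/n$. Proposition \ref{compact}(a) yields a convergent subsequence, which is impossible.
\end{proof}

For the opposite direction we use Weyl's criterion in the following form. If $\lambda\in\RR\setminus\sigma(H)$, there is $c_\lambda>0$ such that
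\begin{equation}\label{crit}
\sup\{|((H-\lambda)\Phi,\Psi)|:\Phi\in D(H),\ \|\Phi\|_+\le1\}\ge c_\lambda\|\Psi\|,\qquad\Psi\in\hhh .
\end{equation}
To see this, take for $\Phi$ a multiple of $(H-\lambda)^{-1}\Psi$ and use \eqref{coercive}.

\begin{lem}\label{upper}
$[E+m,\infty)\subset\ess(H)$ and $\inf\ess(H)\le\Sigma$.
\end{lem}
\begin{proof}
Let $\omega_0\ge m$, $\lambda=E+\omega_0$ and $\eps>0$. Take a normalized $\Psi$ in the range of $\one_{H\le E+\eps}$ and put $\eta=(H-E)\Psi\in D(H)$. By Assumption \ref{A1} there is a closed ball $B\subset O$ on which $|\omega-\omega_0|\le\eps$. Let $\{f_n\}\subset W$ be an orthonormal sequence supported in $B$. Put $g_n=(\omega-\omega_0)f_n$ and $b_n(x)=\overline{(f_n,G_x)}$. Exchanging $\Phi$ and $\Psi$ in \eqref{pt1} and taking complex conjugates, we get for $\Phi\in D(H)$
$$((H-\lambda)\Phi,\add(f_n)\Psi)=(\Phi,\add(f_n)\eta+\add(g_n)\Psi)-\tfrac1{\sqrt2}J_{b_n}(\Phi,\Psi).$$
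By Bessel's inequality, $\sum_n\|a(f_n)\eta\|^2\le\int_B\|a(k)\eta\|^2dk<\infty$. Thus $a(f_n)\eta\to0$, and in the same way $a(g_n)\Psi\to0$. The identity $\|\add(f)\Xi\|^2=\|f\|^2\|\Xi\|^2+\|a(f)\Xi\|^2$ now gives
$$\|\add(f_n)\Psi\|\ge1,\qquad\limsup_{n\to\infty}\|\add(f_n)\eta+\add(g_n)\Psi\|\le2\eps .$$
The $b_n$ are uniformly bounded and tend to $0$ pointwise. So the integral in \eqref{Jbound}, with $b=b_n$, tends to $0$. If $\lambda\notin\sigma(H)$, then \eqref{crit} gives $c_\lambda\le2\eps$ for every $\eps>0$, which is absurd. Hence $[E+m,\infty)\subset\sigma(H)$. This interval has no isolated points, so it lies in $\ess(H)$.

Suppose now that $\Sigma<\lambda<\inf\ess(H)$. Then $\one_{H\le\lambda}$ has finite rank. There are normalized $\Psi_n\in\DD$ vanishing on $\{|x|<n\}$ with $q[\Psi_n]\to\Sigma$. They converge weakly to $0$, so
$$q[\Psi_n]\ge\lambda-(\lambda-E)\|\one_{H\le\lambda}\Psi_n\|^2\to\lambda,$$
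a contradiction.
\end{proof}

Let $\pt=p+\pf$ and $\TT_y=e^{-iy\cdot\pt}$, so that $(\TT_y\Psi)(x)=e^{-iy\cdot\pf}\Psi(x-y)$. These translations commute with $\Pi$ and $\hf$, and hence with $K$ and $H^0$.

\begin{lem}\label{free}
$\sigma(H^0)=[E^0,\infty)$.
\end{lem}
\begin{proof}
For $m=0$ this is Lemma \ref{upper} with $V=0$. Let $m>0$. For $P\in\BR$ let $E^0(P)$ be the least $\lambda$ such that $(P,\lambda)$ belongs to the joint spectrum of $(\pt,H^0)$, and let $E^0(P)=\infty$ if there is none. The finite values of this function belong to $\sigma(H^0)$, and its infimum is $E^0$. Since the joint spectrum is closed,
$$E^0(P)=\lim_{r\downarrow0}\inf\{q^0[\Psi]:\Psi\in\DD_0,\ \|\Psi\|=1,\ \Psi=\one_{|\pt-P|<r}\Psi\}.$$
It suffices to show that $E^0(\cdot)$ is finite, continuous and unbounded.

Multiplication by $e^{i\xi\cdot x}$ shifts $\pt$ by $\xi$. By Lemma \ref{ext}, \eqref{decay} and \eqref{Jbound},
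\begin{align*}
q_K[e^{i\xi\cdot x}\Psi]\le\EE[e^{i\xi\cdot x}\tP]&=q_K[\Psi]+J_\xi(\Psi,\Psi)+|\xi|^2\int_0^\infty\|\tP\|^2dt\\
&\le q_K[\Psi]+C(|\xi|+|\xi|^2)\|\Psi\|_+^2 .
\end{align*}
Hence $E^0(P+\xi)\le E^0(P)+C(|\xi|+|\xi|^2)(E^0(P)+1)$ for all $P$ and $\xi$. So $E^0(\cdot)$ is finite everywhere and continuous.

Let $L\ge1$, $\|\Psi\|=1$ and $q^0[\Psi]\le L$. Then $\Psi'=\one_{\hf\le2L}\Psi$ satisfies $\|\Psi'\|^2\ge1/2$. This vector has at most $2L/m$ photons, each with momentum in the compact set $\{\omega\le2L\}$. So $|\pf|\le C_L$ on the range of $\one_{\hf\le2L}$, and $\||p|^{1/2}\Psi'\|\le C_L$ by \eqref{pbound}. Thus there is $R_L$, independent of $\Psi$, with $\one_{|\pt|\le R_L}\Psi'\ne0$. As $\pt$ commutes with $\hf$, also $\one_{|\pt|\le R_L}\Psi\ne0$. Therefore $E^0(P)\ge L$ for $|P|>R_L$.
\end{proof}

\begin{lem}\label{escape}
If $V(x)\to0$ as $|x|\to\infty$, then $\sigma(H^0)\subset\sigma(H)$ and $\Sigma=E^0$.
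\end{lem}
\begin{proof}
Let $\lambda\in\sigma(H^0)$ and $0<\eps<1$. Take a normalized $\Psi\in D(H^0)$ with $\|(H^0-\lambda)\Psi\|\le\eps$. Choose a compactly supported Lipschitz function $w$ with $0\le w\le1$, $|\nabla w|\le\eps$ and $\|w\Psi\|\ge1/2$. By Lemma \ref{comm}, \eqref{decay} and \eqref{Jbound},
$$|q^0(\Phi,w\Psi)-\lambda(\Phi,w\Psi)|\le C\eps\|\Phi\|_+,\qquad q^0[w\Psi]\le(\lambda+C\eps)\|w\Psi\|^2$$
for all $\Phi\in\DD_0$, with $C$ independent of $\eps$. The same bounds hold for $\Psi_y=\TT_yw\Psi$ in place of $w\Psi$. For large $|y|$ we have $|V|\le\eps$ on the support of $\Psi_y$. Then $\Psi_y\in\DD$, and both bounds remain true with $q$ in place of $q^0$ and $\Phi\in\DD$. The first one and \eqref{crit} give $\lambda\in\sigma(H)$. The second one, with $\lambda=E^0$, gives $\Sigma\le E^0$. The inequality $\Sigma\ge E^0$ is immediate from $V\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
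Lemmas \ref{lower} and \ref{upper} give (1). If $V_\infty=\infty$, then $\Sigma=\infty$ and (2) follows from (1). If $V_\infty$ is finite, we may subtract it and assume $V_\infty=0$. Lemmas \ref{free} and \ref{escape} then give $\Sigma=E^0$ and $[\Sigma,\infty)\subset\ess(H)$. Together with (1), this proves (2).
\end{proof}

\section{Ground states and binding}
\begin{lem}\label{limit}
$E_\tau\downarrow E$ as $\tau\downarrow0$.
\end{lem}
\begin{proof}
It is enough to show that $\DD\cap D(N^{1/2})$ is a form core for $H$. Let $\Psi\in\DD$, and let $\chi_n$ be as in Lemma \ref{app}(1). By that lemma $\chi_n\tP\in X$, and
$$q_K[\chi_n\Psi-\Psi]\le\EE[\chi_n\tP-\tP]\to0 .$$
Since $\chi_n$ commutes with $\hf$ and $V$, we conclude that $\chi_n\Psi\to\Psi$ in the form norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gs}]
Fix $\lambda_0\in(E,\Sigma)$. By Lemma \ref{limit} we can choose $\tau_n\downarrow0$ with $E_{\tau_n}\le\lambda_0$. The operator $H_{\tau_n}$ has a positive photon mass, and its ionization threshold is at least $\Sigma$. By Theorem \ref{main}(1) it has a normalized ground state $\Psi_n$. By Proposition \ref{compact}(b), a subsequence converges in norm to a unit vector $\Psi$. The closed form $q$ is lower semicontinuous, so $\Psi\in\DD$ and
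$$q[\Psi]\le\liminf_nq[\Psi_n]\le\lim_nE_{\tau_n}=E .$$
Thus $H\Psi=E\Psi$.

Proposition \ref{compact}(b) with $\tau_n=0$ shows that every ground state lies in $D(N^{1/2})$, and that there is no infinite orthonormal sequence of ground states. Finally, \eqref{loc1} with $\eta=0$ and $R\to\infty$ gives $\ker(H-E)\subset D(|x|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bind}]
We average over translations as in \cite{HS}. The gain over that paper comes from Lemma \ref{hardy}. Let $0<\eps\le1$, and take a normalized $\Psi\in\DD_0$ with $q^0[\Psi]\le E^0+\eps$. Since $M\le K\le T^{1/2}+M$,
$$\|\hf^{1/2}\Psi\|^2\le E^0-M+1\le E^0|_{M=0}+1 .$$
By Lemma \ref{hardy} there is therefore $\kappa>0$, independent of $M$, $V$ and $\eps$, such that
\begin{equation}\label{kappa}
(\Psi,T^{-1/2}\Psi)\le1/\kappa .
\end{equation}

Put $\Psi_y=f\TT_y\Psi\in\DD_0$. Fubini's theorem gives
$$\int\|\Psi_y\|^2dy=1,\quad\int\|\hf^{1/2}\Psi_y\|^2dy=\|\hf^{1/2}\Psi\|^2,\quad\int\|V_\pm^{1/2}\Psi_y\|^2dy=\int V_\pm|f|^2dx .$$
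In particular $\Psi_y\in\DD$ for almost every $y$. Moreover $q_K[\Psi_y]=q_K[f(\cdot+y)\Psi]$. Apply Plancherel's theorem to $y\mapsto\min\{K,n\}^{1/2}f(\cdot+y)\Psi$ and let $n\to\infty$. We obtain
\begin{equation}\label{planch}
\int q_K[\Psi_y]\,dy=\int|\hat f(\xi)|^2q_K[e^{i\xi\cdot x}\Psi]\,d\xi .
\end{equation}
For $\xi\ne0$ let $u(t)=\exp(-t\sqrt{K^2+|\xi|^2})\Psi$, which belongs to $X$. Apply Lemma \ref{ext}(1) to $e^{\pm i\xi\cdot x}u$. The terms linear in $\xi$ cancel in the sum, and we get
\begin{align*}
\tfrac12\big(q_K[e^{i\xi\cdot x}\Psi]+q_K[e^{-i\xi\cdot x}\Psi]\big)&\le\EE[u]+|\xi|^2\int_0^\infty\|u\|^2dt\\
&=\|(K^2+|\xi|^2)^{1/4}\Psi\|^2=q_K[\Psi]+(\Psi,g_\xi(T^{-1/2})\Psi),
\end{align*}
where
$$g_\xi(s)=\sqrt{s^{-2}+M^2+|\xi|^2}-\sqrt{s^{-2}+M^2},\qquad s>0 .$$
The function $g_\xi$ is the composition of $s\mapsto z=s(1+M^2s^2)^{-1/2}$ and $z\mapsto(\zeta-1)/z$, where $\zeta=(1+|\xi|^2z^2)^{1/2}$. The derivatives of these two maps are $(1+M^2s^2)^{-3/2}$ and $|\xi|^2/(\zeta(\zeta+1))$. Both are positive and nonincreasing, so $g_\xi$ is increasing and concave. Jensen's inequality and \eqref{kappa} give
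$$(\Psi,g_\xi(T^{-1/2})\Psi)\le g_\xi(1/\kappa)=\sqrt{|\xi|^2+M_*^2}-M_* .$$
Since $f$ is real, $|\hat f|$ is even, so we may symmetrize in $\xi$ in \eqref{planch}. Altogether,
$$E\le\int q[\Psi_y]\,dy\le E^0+\eps+\big(f,(\sqrt{p^2+M_*^2}-M_*)f\big)+\int V|f|^2dx .$$
Let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coul}]
By Theorem \ref{gs} we only have to check that $E<\Sigma$. In case (1), $\Sigma=\infty$. In the other cases $\Sigma=E^0$, and we use Theorem \ref{bind} together with
$$\sqrt{p^2+M_*^2}-M_*\le p^2/(2M_*).$$
In case (2) take $f=L^{-d/2}f_1(\cdot/L)$, where $f_1$ is supported in $\{1\le|x|\le2\}$. Then $E-E^0\le CL^{-2}-c(2L)^{-s}<0$ for large $L$. In case (3), Assumption \ref{A3} holds by Kato's inequality, and the infimum of $(f,(p^2/(2M_*)-\gamma/|x|)f)$ over real normalized $f\in C_{\rm c}^\infty(\RR^3)$ is $-M_*\gamma^2/2$.
\end{proof}

\section{Appendix}
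Here we prove the properties of $\Pi=p-A$ that were used above. They require only $G_\mu\in W$.

\begin{lem}\label{app}
{\rm(1)} $\Pi_\mu$ is self-adjoint. Let $\chi\in C_{\rm c}^\infty(\RR)$ with $\chi(0)=1$, and put $\chi_n=\chi(N/n)$. Then $\chi_n$ preserves $D(\Pi_\mu)$ and $\|[\Pi_\mu,\chi_n]\|\le Cn^{-1/2}$. Moreover
\begin{equation}\label{pN}
\|p_\mu\one_{N\le n}\Psi\|\le\|\Pi_\mu\Psi\|+C\sqrt{n+1}\,\|\Psi\|,\qquad\Psi\in D(\Pi_\mu).
\end{equation}

{\rm(2)} Let $w:\BR\to\CC$ be bounded and Lipschitz, and let $f\in W$. Then $w$ and $e^{i\phi(f)}$ preserve $D(\Pi)$, and on this domain
$$\Pi w=w\Pi-i\nabla w,\qquad\Pi e^{i\phi(f)}=e^{i\phi(f)}\big(\Pi-\Im(f,G_x)\big).$$

{\rm(3)} There are real numbers $\theta(\mu,s)$ such that for all $\Psi\in\hhh$,
\begin{equation}\label{transl}
(e^{is\Pi_\mu}\Psi)(x)=e^{i\theta(\mu,s)}\exp\Big(-i\phi\Big(\int_0^sG_{x+r\nn_\mu,\mu}\,dr\Big)\Big)\Psi(x+s\nn_\mu).
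\end{equation}
\end{lem}
\begin{proof}
(1) Let $S$ be the operator $p_\mu-A_\mu$ on the vectors of $D(p_\mu)$ with finitely many photons. The operator $A_\mu$ changes the photon number by one, and $\|A_\mu\one_{N\le n}\|\le C\sqrt{n+1}$. Let $\Psi\in D(S^*)$. Testing against $n$-photon vectors shows that every component of $\Psi$ lies in $D(p_\mu)$, and that $S^*\Psi=p_\mu\Psi-A_\mu\Psi$ componentwise. Hence $\chi_n\Psi\in D(S)$ and
$$S\chi_n\Psi=\chi_nS^*\Psi-[A_\mu,\chi_n]\Psi.$$
The difference $\chi((l+1)/n)-\chi(l/n)$ is $O(1/n)$ and vanishes for $l\ge Cn$. So $\|[A_\mu,\chi_n]\|\le Cn^{-1/2}$, and $\chi_n\Psi\to\Psi$ in the graph norm of $S^*$. This proves that $\overline S=S^*$. The componentwise formula also gives \eqref{pN}.

(2) By (1), $D(p_\mu)\cap D(N^{1/2})$ is a core for $\Pi_\mu$. It is invariant under $w$ and $e^{i\phi(f)}$. On it the two identities follow from the product rule and \eqref{weyl}, and they extend by closure.

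(3) By (1), $p_\mu-A_\mu$ is essentially self-adjoint on $D(p_\mu)\cap D(A_\mu)$. By Trotter's formula, $e^{is\Pi_\mu}$ is the strong limit of $(e^{-isA_\mu/n}e^{isp_\mu/n})^n$. This product maps $\Psi$ to the function
$$x\mapsto\prod_{l=0}^{n-1}\exp\Big(-\frac{is}n\phi(G_{x+(ls/n)\nn_\mu,\mu})\Big)\Psi(x+s\nn_\mu).$$
Combine the factors by \eqref{weyl}. The phase that arises does not depend on $x$, because $(G_{x+y,\mu},G_{x+y',\mu})$ does not. Both the phase and the argument of the resulting Weyl operator are Riemann sums, and they converge since $y\mapsto G_{y,\mu}$ is continuous in $W$. Strong continuity of $f\mapsto e^{i\phi(f)}$ and dominated convergence give \eqref{transl}.
\end{proof}

\end{document}
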